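\documentclass[11pt]{article}
\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ker}{\operatorname{Ker}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Normality and Cooperators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantovani and Metere proved that a subobject $K$ of an object $A$ in a semi-abelian
category is normal if, and only if, $[A,K]\leq K$. We give a proof whose substantial half
is a diagram of two squares. The first is an instance of the axiom that regular images of
kernels are kernels, and the second is an instance of Hofmann's axiom. Examples show that
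neither axiom can be omitted.
\end{abstract}

\section{Introduction}

The notion of \emph{commutator} provides a classical test for normality: a subgroup $K$ of
a group $A$ is normal exactly when it contains $[A,K]$. Commutators were extended to
$\Omega$-groups by Higgins \cite{Higgins}, and to categories by Huq \cite{Huq}. Huq's
setting is essentially that of the semi-abelian categories of Janelidze, M\'arki and
Tholen \cite{JMT}.

In 2010 Mantovani and Metere \cite{MM} gave a categorical form to Higgins' commutator and
observed that the two resulting meanings of $[A,K]$ agree. They then proved that the test
is valid in every semi-abelian category \cite[Theorem 6.3]{MM}. Their proof passes through
the equality $[A,K]=[A,\overline K]$, where $\overline K$ is the normal closure of $K$,
through the theory of central extensions, and through regular pushouts. It ends with an
application of Hofmann's axiom.

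Hartl and Loiseau \cite{HL10,HL13} found the result independently, and showed that
$\overline K=K\vee[A,K]$; see also \cite[Proposition 2.16 and Corollary 2.18]{GGHVV}. Their
approach gives the simplest earlier proof that we know. One forms the coproduct $A+K$ and,
inside it, the kernels $A\flat K$ of $A+K\to A$ and $A\diamond K$ of $A+K\to A\times K$.
These fit into a split extension $A\diamond K\to A\flat K\rightleftarrows K$, so
protomodularity gives $A\flat K=(A\diamond K)\vee K$. Since regular images preserve joins,
the image of $A\flat K$ in $A$ is $[A,K]\vee K$, and this is normal as the regular image of
a kernel.

In this paper we show that these auxiliary constructions can be avoided. By Huq's
definition, the quotient $q:A\to A/[A,K]$ comes with a morphism $m:A\times K\to A/[A,K]$,
called a cooperator. The image $q(K)$ is also the image under $m$ of the kernel
$0\times K$, hence it is a kernel. If $[A,K]\leq K$, Hofmann's axiom says that $K$ is then
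a kernel too. This is the whole argument. It needs no coproduct, split extension, join or
normal closure, and it applies each of the two axioms once, in the form in which the axiom
is stated. Coproducts occur only when we check, in a few lines, that Higgins' definition
gives the same $[A,K]$.

The final appeal to Hofmann's axiom is taken from \cite{MM}, as is the idea for the easy
implication. The normality of central subobjects is also a known fact (see
\cite{Bourn02,BB}). Our contribution is to notice that the cooperator gives the normality
of $q(K)$ at once, so that all the intermediate steps of \cite{MM} can be removed.

\section{The semi-abelian axioms}

Throughout, $\C$ is a pointed category with finite limits, and a \emph{normal} subobject
is a kernel. In a semi-abelian category, the other usual notions of normality (zero-classes
of equivalence relations, clots, ideals) are equivalent to this one \cite{JMU}.

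Let us consider commutative squares
\begin{equation}\label{square}
\vcenter{\xymatrix{
X\ar@{->>}[r]^{l'}\ar[d]_{x}&X'\ar[d]^{x'}\\
Y\ar@{->>}[r]_{l}&Y'}}
\end{equation}
in which $l,l'$ are regular epimorphisms and $x,x'$ are monomorphisms, and the following
axioms.
\begin{itemize}
\item[A1] $\C$ is regular, and every regular epimorphism is the cokernel of its kernel.
\item[A2] In every square (\ref{square}), if $x$ is a kernel, then so is $x'$.
\item[A3] (Hofmann's axiom) In every square (\ref{square}), if $x'$ is a kernel and
$\Ker(l)\leq X$, then $x$ is a kernel.
\end{itemize}
When $\C$ has finite colimits, it is \emph{semi-abelian} precisely when it satisfies A1, A2
and A3 \cite{JMT}. This is the description of semi-abelian categories used in \cite{MM}.
A finitely cocomplete $\C$ satisfying A1 and A2 is called \emph{ideal-determined}
\cite{JMTU}.

We shall use two elementary consequences of A1. If a composite $gf$ is a regular
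epimorphism, then so is $g$. Moreover, every normal subobject $L$ of $A$ is the kernel of a
regular epimorphism $A\to A/L$: take the regular epimorphism in the factorization of any
morphism with kernel $L$.

Finally, a regular $\C$ with finite coproducts is \emph{unital} when the canonical morphism
$$
\Sigma=[\langle1,0\rangle,\langle0,1\rangle]:A+K\to A\times K
$$
is a regular epimorphism for all $A$ and $K$. Every semi-abelian category is unital
\cite{BB}.

\section{The commutator $[A,K]$}

We fix a subobject $k:K\rightarrowtail A$ and recall the two definitions of $[A,K]$.

\subsection{Higgins' commutator}

\begin{Definition}[\cite{MM}]
Let $\C$ be ideal-determined, and let $\sigma:A\diamond K\to A+K$ be the kernel of
$\Sigma$. \emph{Higgins' commutator} $[A,K]_H$ is the regular image of
$[1,k]\sigma:A\diamond K\to A$.
\end{Definition}

\subsection{Huq's commutator}

A \emph{cooperator} of two morphisms $g:A\to B$ and $h:K\to B$ is a morphism
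$m:A\times K\to B$ such that
$$
m\langle1,0\rangle=g\qquad\text{and}\qquad m\langle0,1\rangle=h.
$$
When there is one, $g$ and $h$ are said to \emph{cooperate}.

\begin{Definition}[\cite{Huq}]\label{huq}
Let $\C$ satisfy A1. \emph{Huq's commutator} $[A,K]_Q$ is the smallest normal subobject $L$
of $A$, if there is one, such that the quotient $q:A\to A/L$ cooperates with $qk$.
\end{Definition}

\subsection{The two definitions agree}

The following comparison is known \cite{MM}. We prove it in order to cover both readings
of the theorem without relying on that paper.

\begin{Proposition}\label{agree}
Let $\C$ be ideal-determined and unital. Then $[A,K]_Q$ exists and equals $[A,K]_H$.
\end{Proposition}
\begin{proof}
The morphism $[1,k]$ is a split epimorphism, so $[A,K]_H$ is normal by A2. Given
$g:A\to B$, a morphism $m$ is a cooperator of $g$ and $gk$ exactly when $m\Sigma=g[1,k]$.
Since $\Sigma$ is the cokernel of $\sigma$, such an $m$ exists, and is then unique, if and
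only if $g[1,k]\sigma=0$, that is, $[A,K]_H\leq\Ker(g)$. Now let $g$ range over the
quotients $A\to A/L$.
\end{proof}

The proof also shows that $A/[A,K]_H$ is the pushout of $\Sigma$ and $[1,k]$. Hence the
description of Huq's commutator by a colimit, due to Bourn \cite{Bourn04} and used in
\cite{MM}, gives the same subobject. From now on we write $[A,K]$.

\section{Normality in terms of the commutator}

\subsection{The case of groups}

Let $K$ be a subgroup of $A$, and let $q:A\to A/[A,K]$ be the quotient. The map
$(a,x)\mapsto q(ax)$ is a surjective homomorphism $A\times K\to A/[A,K]$. It sends the
normal subgroup $1\times K$ onto $q(K)$, which is therefore normal. If $K$ contains
$\Ker(q)$, then $K=q^{-1}(q(K))$ is normal as well. These two steps are A2 and A3.

\subsection{The general case}

We begin with the easy implication.

\begin{Proposition}\label{easy}
Let $\C$ satisfy A1, and suppose that $[A,K]$ exists. Every normal subobject $L$ of $A$
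that contains $K$ contains $[A,K]$.
\end{Proposition}
\begin{proof}
Let $p:A\to A/L$ be the quotient. Since $pk=0$, the morphism $p\pi_A:A\times K\to A/L$ is a
cooperator of $p$ and $pk$. Hence $[A,K]\leq L$ by Definition \ref{huq}.
\end{proof}

\begin{Theorem}\label{main}
In a semi-abelian category, a subobject $k:K\rightarrowtail A$ is normal if, and only if,
$[A,K]\leq K$.
\end{Theorem}
\begin{proof}
If $K$ is normal, take $L=K$ in Proposition \ref{easy}.

Conversely, suppose that $[A,K]\leq K$. Let $q:A\to Q=A/[A,K]$ be the quotient, and let $m$
be a cooperator of $q$ and $qk$. Since $m\langle1,0\rangle=q$, the morphism $m$ is a regular
epimorphism. Factor $m\langle0,1\rangle=qk$ as a regular epimorphism $r$ followed by a
monomorphism $n$. We obtain two squares of the form (\ref{square}):
\begin{equation}\label{two}
\vcenter{\xymatrix@C=9ex{
K\ar@{->>}[r]^{r}\ar[d]_{\langle0,1\rangle}
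&N\ar[d]^{n}
&K\ar@{->>}[l]_{r}\ar[d]^{k}\\
A\times K\ar@{->>}[r]_-{m}
&Q
&A.\ar@{->>}[l]^{q}}}
\end{equation}
In the left one, $\langle0,1\rangle$ is the kernel of $\pi_A$, so $n$ is a kernel by A2.
In the right one, $\Ker(q)=[A,K]\leq K$, so $k$ is a kernel by A3.
\end{proof}

\begin{Remark}
The only colimits in this proof are the quotients supplied by A1. Thus, for Huq's
commutator, it proves the theorem in any pointed finitely complete category satisfying A1,
A2 and A3, whenever $[A,K]_Q$ exists. It applies word for word to finite groups, for
instance, where the coproduct $A+K$ need not exist.
\end{Remark}

The same diagram recovers the formula of Hartl and Loiseau \cite[Proposition 4.14]{HL13}.

\begin{Corollary}
In a semi-abelian category, the normal closure of $K$ in $A$ is $J=K\vee[A,K]$.
\end{Corollary}
\begin{proof}
The left square of (\ref{two}) shows that $n$ is a kernel, without any hypothesis on $K$.
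Both $K$ and $[A,K]$ lie in $q^{-1}(N)$, so $q$ restricts to a morphism $J\to N$. This
extends $r$, hence it is a regular epimorphism. As $\Ker(q)\leq J$, axiom A3 shows that $J$
is normal. By Proposition \ref{easy}, every normal subobject containing $K$ contains $J$.
\end{proof}

\subsection{Both axioms are needed}

Neither of the two steps in (\ref{two}) can be replaced by an argument from the remaining
axioms. For A2 this is known. Indeed, among finitely cocomplete homological categories, the
criterion characterizes the semi-abelian ones \cite[Corollary 24]{HL10}.

\begin{Example}
The category of torsion-free abelian groups is finitely cocomplete and unital, and it
satisfies A1 and A3. Addition is a cooperator $\Z\times2\Z\to\Z$, so $[\Z,2\Z]=0$. However,
$2\Z$ is not a kernel in this category.
\end{Example}

For A3, we exhibit an ideal-determined unital category in which the criterion fails.

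\begin{Example}
Let $\C$ be the variety with a constant $0$, binary operations $+$ and $-$, and a ternary
operation $t$, subject only to
\begin{gather*}
x+0=x=0+x,\qquad x-0=x,\qquad x-x=0,\\
t(x,y,0)=y,\qquad t(x,y,x-y)=x.
\end{gather*}
It is pointed, and it is unital because $(x,y)=(x,0)+(0,y)$ in any product. A congruence
relates $x$ to $y$ if and only if it relates $x-y$ to $0$, so congruences are determined by
their zero-classes. A pointed variety with this property and with a term satisfying
$x-0=x$ and $x-x=0$ is ideal-determined \cite{GU,JMTU}.

Let $B=\Z/2$, with its usual $+$ and $-$, and with $t(x,y,z)=y+z$. Let $A=\{0,1,2,3\}$, and
let $g:A\to B$ be the parity map. We define $+$, $-$ and then $t$ on $A$ as follows. A value
prescribed by one of the identities is the prescribed one. Every other value is $1$ or $2$,
whichever has the parity required for $g$ to preserve the operation. Then $x-y=0$ only if
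$x=y$, so the two prescriptions for $t$ never conflict. Since $B$ satisfies the identities,
the prescribed values also have the required parity. Hence $A$ is an object of $\C$ and $g$
is a morphism.

Every value of an operation of $A$ is $0$, $1$, $2$ or one of its arguments, so
$K=\{0,1,2\}$ is a subalgebra. The operations of $B$ are linear, so
$(a,x)\mapsto g(a)+g(x)$ is a cooperator of $g$ and $gk$. Therefore
$$
[A,K]\leq\Ker(g)=\{0,2\}\leq K.
$$
On the other hand, $3-1=2$ in $A$. If a morphism $p$ vanishes on $K$, then
$p(3)=p(3)-p(1)=p(2)=0$. Thus $K$ is not normal in $A$.
\end{Example}

\end{document}
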